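\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The Horizon-Free Extrinsic Penrose Inequality]{A Short Proof of the Horizon-Free Extrinsic Penrose Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a mean-convex planar surface $S\subset\mathbb R^3$ with finitely many ends, one of which is asymptotically flat with integrable mean curvature. C.~Li proved that the extrinsic mass of this end satisfies
\[
m_+(S)\geq\sqrt{\frac{A_S}{\pi}},
\]
where $A_S$ is the least area needed to separate it from the other ends, and that equality leads to a plane or a half-catenoid. We give a short proof of the full theorem. It does not rely on the monotonicity and asymptotic theorems of Eichmair and Koerber or on a positive mass theorem. After a change of variable, the normalized optimal capillary energy is a convex function on the real line. Its slope at $-\infty$ is at least $A_S$, and Jensen's inequality shows that its slope at $+\infty$ is at most $\pi m_+(S)^2$.
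\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An asymptotically flat three-manifold of nonnegative scalar curvature has nonnegative mass, by the theorem of Schoen and Yau \cite{SchoenYau}. The Riemannian Penrose inequality of Huisken--Ilmanen \cite{HI} and Bray \cite{Bray} improves this to a sharp bound in terms of the area of the horizon. Versions with noncompact boundary are due to Almaraz, Barbosa, and de Lima \cite{ABL} and to Koerber \cite{Koerber}. Zhu \cite{Zhu} showed that the least area of a surface separating the ends can take the place of the horizon area.

Volkmann \cite{Volkmann} defined a mass for asymptotically flat surfaces in $\mathbb R^3$, with mean curvature in the role of scalar curvature. The corresponding Penrose inequality was conjectured by Huisken and proved by Eichmair and Koerber \cite{EK}. They minimize a capillary energy with contact angle $\arccos(-\tanh t)$ outside the horizon. They then show that the minimizers $\Sigma_t$ have nondecreasing $|\Sigma_t|/\cosh^2t$, and that this quantity tends to $\pi m^2$, where $m$ is the mass. Li \cite{Li} removed the horizon and allowed additional ends of arbitrary geometry. That proof builds a barrier foliation by minimal disks, finds capillary surfaces behind it, caps off the other ends, and applies the results of \cite{EK}. The case of zero separating area is taken from \cite{LiPMT}. In this paper we prove Li's theorem directly.

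We work in the setting of \cite{Li}. The surface $S$ is connected, smooth, and properly embedded, and it is the boundary of a connected domain $M\subset\mathbb R^3$. We write $\nu_S$ for the normal pointing out of $M$, and put $h_S(X,Y)=\langle\bar\nabla_X\nu_S,Y\rangle$ and $H_S=\operatorname{tr}h_S$. The topological hypothesis is a homeomorphism of pairs
\begin{equation}
 (\overline M,S)\cong
 \left(\overline{\mathbb B^3}\setminus\{p_+,p_1,\ldots,p_q\},\
 \partial\mathbb B^3\setminus\{p_+,p_1,\ldots,p_q\}\right),
 \label{eq:topology}
\end{equation}
where $q\geq0$ and the deleted points of $\partial\mathbb B^3$ are distinct. They correspond to ends $\mathcal E_+,\mathcal E_1,\ldots,\mathcal E_q$. A \emph{tail} of an end is a punctured neighborhood of the corresponding point.

\begin{definition}
\label{def:af-end}
We call $\mathcal E_+$ \emph{asymptotically flat} if, in suitable Euclidean coordinates, it is represented in $S$ by a graph $S_+=\{(y,\psi(y)):|y|>R_0\}$ with $M$ locally above it, and
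\[
 |D\psi(y)|+|y||D^2\psi(y)|=O(|y|^{-\tau})\quad\text{for some }\tau>1/2.
\]
Its \emph{extrinsic mass} is
\[
 m_+(S)=\lim_{r\to\infty}\frac1{2\pi r}\int_{|y|=r}y\cdot D\psi\,d\mathcal H^1.
\]
\end{definition}

\begin{definition}
\label{def:admissible}
Let $\Sigma\subset\overline M$ be a compact, smooth, two-sided, properly embedded surface without closed components that meets $S$ transversely in $\partial\Sigma=\Sigma\cap S$. It is an \emph{admissible separator} if it is the frontier in $\overline M$ of a relatively open set that contains a tail of each of $\mathcal E_1,\ldots,\mathcal E_q$ and misses a tail of $\mathcal E_+$. We write $\mathcal A_S$ for the class of these surfaces and $A_S=\inf_{\Sigma\in\mathcal A_S}|\Sigma|$.
\end{definition}

\begin{definition}
\label{def:outermost}
Let $D\in\mathcal A_S$ be a free-boundary minimal surface, and let $M_+(D)$ be the component of $M\setminus D$ that contains $\mathcal E_+$. We call $D$ \emph{outermost toward $\mathcal E_+$} if $D\subset\partial M_+(D)$ and the only compact connected free-boundary minimal surfaces in $\overline{M_+(D)}$ are the components of $D$.
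\end{definition}

Let $\mathrm{Cat}_m=\{(y,x_3):|y|=m\cosh(x_3/m)\}$ and $\mathrm{Cat}_m^+=\mathrm{Cat}_m\cap\{x_3\geq0\}$.

\begin{theorem}[Li \cite{Li}]
\label{thm:main}
Assume that \eqref{eq:topology} holds, that $\mathcal E_+$ is asymptotically flat, that $H_S\geq0$ on $S$, and that $H_S\in L^1(S_+)$. Then
\begin{equation}
 m_+(S)\geq\sqrt{\frac{A_S}{\pi}}.
 \label{eq:main-inequality}
\end{equation}
When $A_S=0$, equality holds exactly when $q=0$ and $M$ is a half-space. When $A_S>0$ and equality holds, a rigid motion brings $S$ into the following position. The disk
\[
 D=\{(y,0):|y|\leq m_+(S)\}
\]
is a free-boundary minimal separator of area $A_S$ that is outermost toward $\mathcal E_+$, and the component of $S\setminus\partial D$ containing $\mathcal E_+$ has closure $\mathrm{Cat}^+_{m_+(S)}$.
\end{theorem}

Here is the idea of the proof. For a region $E\subset M$ that contains the other ends, let $P_M(E)$ be its perimeter in $M$ and let $W(E)$ be the renormalized area that it wets on $S$. We study the single function
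\[
 \Psi(\sigma)=\max_E\bigl(W(E)-\coth t\,P_M(E)\bigr),
 \qquad \sigma=t-\coth t\in\mathbb R.
\]
The variable $\sigma$ comes from the model: on $\mathrm{Cat}_m$, the region below height $mt$ gives the value $\pi m^2\sigma$ plus a constant. In general, one second variation shows that $\Psi$ is convex, with slope $|\Sigma_t|/\cosh^2t\geq A_S/\cosh^2t$ at $\sigma$. On the other hand, the divergence theorem for the constant field $e_3$ bounds $\Psi$ by the integral of a convex function of $D\psi$. Jensen's inequality then gives $\Psi(\sigma)\leq(\pi m_+(S)^2+o(1))\sigma$ as $\sigma\to\infty$. Comparing slopes proves \eqref{eq:main-inequality}. In the equality case $\Psi$ is affine, and the contact curves are circles that sweep out a half-catenoid.

The main simplification is that the mass enters through a bound valid for every competitor. We never need to locate the optimal surfaces or describe them for large $t$. The field $e_3$ also replaces the barrier foliation, so there is no Plateau problem, corner smoothing, or capping.

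Several ingredients come from earlier work. The capillary energy and the second variation with locally constant speed are due to Eichmair and Koerber. The convexity of $\Psi$ is a Legendre-dual form of their monotonicity, and we prove it, as they do, with support functions in the manner of Bray \cite{BrayThesis}. From \cite{Li} we take the passage to the complement and the volume extinction argument in Proposition~\ref{prop:existence}, the lattice comparison of minimizers, and the use of the height function to check outermostness. Jensen's inequality is applied to a logarithmic potential as in Brezis--Merle \cite{BM}, and catenoids serve as barriers as in Hoffman--Meeks \cite{HM}. Apart from textbook facts, we quote only the regularity of capillary minimizers, the capillary second variation formula, and Carleman's isoperimetric inequality.

Section~\ref{sec:preliminaries} treats the case $A_S=0$ and constructs the minimizers. The inequality is proved in Section~\ref{sec:inequality} and the equality case in Section~\ref{sec:rigidity}. The variation formulas are recorded in the appendix.

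\section{Preliminaries}
\label{sec:preliminaries}

From now on the hypotheses of Theorem~\ref{thm:main} hold, and $m=m_+(S)$. After enlarging $R_0$, we extend $\psi$ smoothly to $\mathbb R^2$. For large $R$, set
\[
 M_R=\{(y,x_3):x_3>\psi(y)\}\setminus\overline{B_R},
 \qquad \Omega_R=M\setminus M_R.
\]
By \eqref{eq:topology}, $\mathcal E_+$ has a tail $V\subset\overline M$ with compact frontier such that, up to bounded sets, $V\cap S$ is $S_+$ and $\overline M\setminus V$ is a union of tails of the other ends. Outside a large ball, the boundary of $V\cap M$ is thus exactly the graph of $\psi$, and $V\cap M$ lies on its upper side. Hence $(V\cap M)\setminus\overline{B_R}=M_R$ for large $R$. In particular, $M_R\subset M$, and $\Omega_R$ consists of a bounded set and tails of $\mathcal E_1,\ldots,\mathcal E_q$ in $M$.

We begin with a standard fact about logarithmic potentials; compare \cite{ChenLi}.

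\begin{lemma}
\label{lem:potential}
The function $f=\Delta\psi$ is bounded and integrable, and $\int_{\mathbb R^2}f=2\pi m$. Moreover,
\begin{equation}
 \lim_{|y|\to\infty}\frac{\psi(y)}{\log|y|}=m,
 \qquad
 D\psi(y)=\frac1{2\pi}\int_{\mathbb R^2}\frac{y-z}{|y-z|^2}f(z)\,dz.
 \label{eq:potential}
\end{equation}
\end{lemma}

\begin{proof}
On $S_+$ we have $H_S=\operatorname{div}\bigl(D\psi/\sqrt{1+|D\psi|^2}\bigr)$, so
\[
 f=H_S\sqrt{1+|D\psi|^2}+O(|y|^{-1-3\tau}).
\]
Thus $f\in L^1$. It is bounded because $D^2\psi$ is, and $\int f=2\pi m$ by the divergence theorem. Let
\[
 \phi(y)=\frac1{2\pi}\int_{\mathbb R^2}\bigl(\log|y-z|-\log_+|z|\bigr)f(z)\,dz.
\]
Replacing $\log|y-z|$ by its positive part $\log_+|y-z|$ changes $\phi$ by a bounded function, since $f$ is bounded. Also $\bigl|\log_+|y-z|-\log_+|z|\bigr|\leq\log(1+|y|)$. By dominated convergence, $\phi(y)/\log|y|\to m$. The function $\psi-\phi$ is harmonic and $o(|y|)$, hence constant. This gives \eqref{eq:potential}.
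\end{proof}

We shall twice use the following consequence of $H_S\geq0$.
\begin{enumerate}
\item[(T)] If $M$ contains an open half-ball centered at $p\in S$, then $S$ coincides near $p$ with the flat face of the half-ball.
\end{enumerate}
Indeed, over that face $S$ is locally the graph of a subsolution of the minimal surface equation with a maximum at $p$, and the strong maximum principle applies.

\begin{proposition}
\label{prop:positive-mass}
If $m\leq0$, then $M$ is a half-space. In that case $m=0$ and $q=0$.
\end{proposition}

\begin{proof}
Fix a large $R$. Since $M_R\subset M$, the function $x_3$ attains a maximum $\ell$ on the closed set $\{|y|\leq R\}\setminus M$. For $0<\varepsilon<R$, the function $\ell+\varepsilon\operatorname{arcosh}(|y|/\varepsilon)$ solves the minimal surface equation on $\{|y|\geq R\}$. It exceeds $\psi$ on $\{|y|=R\}$, and also near infinity by \eqref{eq:potential}. As $\psi$ is a subsolution, the comparison principle \cite[Theorem~10.1]{GT} shows that it is at least $\psi$ throughout. Letting $\varepsilon\downarrow0$ gives $\psi\leq\ell$ on $\{|y|\geq R\}$.

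Therefore $M$ contains $\{x_3>\ell\}$, and $S$ meets the plane $\{x_3=\ell\}$. By (T), the intersection is open and closed both in $S$ and in the plane. So $S$ is this plane.
\end{proof}

For the rest of this section, assume $A_S>0$. Then $q\geq1$, because for $q=0$ small hemispheres about a point of $S$ are admissible. Hence $m>0$ by Proposition~\ref{prop:positive-mass}.

Let $E\subset M$ have locally finite perimeter in $\mathbb R^3$. We write $P_M(E)=P(E;M)$ for its perimeter in the open set $M$, and $w(E)=S\cap\partial^*E$ for its wetted set. We use the following facts from \cite[Chapter~16]{Maggi}. For open $U$,
\[
 P(E;U)=P(E;M\cap U)+|w(E)\cap U|.
\]
Up to null sets, $w$ commutes with unions, intersections, and complements in $M$. Finally,
\begin{equation}
 P_M(E\cap F)+P_M(E\cup F)\leq P_M(E)+P_M(F).
 \label{eq:submodular}
\end{equation}

We call $E$ an \emph{inner end region} if $E\triangle\Omega_R$ is bounded. For such $E$ and $t>0$, define
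\[
 W(E)=\int_S\bigl(\chi_{w(E)}-\chi_{w(\Omega_R)}\bigr)\,dA,
 \qquad
 J_t(E)=P_M(E)-\tanh t\,W(E).
\]
A different choice of $R$ only adds a constant to $W$.

Two inequalities control $J_t$. Let $T\subset M$ be bounded and of finite perimeter. The divergence theorem for $e_3$ gives the first:
\begin{equation}
 -\int_{w(T)}\langle\nu_S,e_3\rangle\,dA\leq P_M(T).
 \label{eq:calibration}
\end{equation}
For the second, put $T^+=T\cap M_R$, $T^-=T\setminus M_R$, and
\[
 \mathscr D_t(T)=P_M(T^+)-\tanh t\,|w(T^+)|+P_M(T^-)+\tanh t\,|w(T^-)|.
\]
If $T=E\triangle\Omega_R$, then $W(E)=|w(T^+)|-|w(T^-)|$, and \eqref{eq:submodular} with $F=M_R$ yields
\begin{equation}
 \mathscr D_t(E\triangle\Omega_R)\leq J_t(E)+P_M(\Omega_R).
 \label{eq:splitting}
\end{equation}

\begin{proposition}
\label{prop:existence}
For every $t>0$, the energy $J_t$ has a minimizer among inner end regions.
\end{proposition}

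\begin{proof}
\emph{Step 1.} We show that $\mathscr D_t$ controls volume. Put $a=\tanh t$ and fix $b\in(a,1)$. Choose $R$ so large that $-\langle\nu_S,e_3\rangle\geq b$ on $S\cap\partial M_R$. By \eqref{eq:calibration}, $b|w(T^+)|\leq P_M(T^+)$ for every $T$ as above. The isoperimetric inequality then gives a constant $c>0$ with
\begin{equation}
 \mathscr D_t(T)\geq\frac{b-a}{1+b}\,P(T^+;\mathbb R^3)+a\,P(T^-;\mathbb R^3)\geq c|T|^{2/3}.
 \label{eq:coercive}
\end{equation}

\medskip
\emph{Step 2.} We confine the competitors to a fixed ball. Let $J_t(E)\leq J_t(\Omega_R)$ and $T=E\triangle\Omega_R$. By \eqref{eq:splitting} and \eqref{eq:coercive}, $|T|\leq v_0$ with $v_0$ independent of $E$. For $r>R$, set
\[
 E^{(r)}=(E\cap B_r)\cup(\Omega_R\setminus B_r),\qquad v(r)=|T\setminus B_r|.
\]
For almost every $r$, cutting along $\partial B_r$ gives
\[
 J_t(E)-J_t(E^{(r)})=\mathscr D_t(T\setminus B_r)-2\mathcal H^2(T\cap\partial B_r)
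 \geq c\,v(r)^{2/3}+2v'(r).
\]
Let $R'=R+1+6v_0^{1/3}/c$. If the left side were negative for all $r\in(R,R')$, then $v$ would be positive there, with $(v^{1/3})'\leq-c/6$ almost everywhere. This contradicts $v\leq v_0$. So $J_t(E^{(r)})\leq J_t(E)$ for some $r<R'$, and it suffices to minimize among regions with $E\triangle\Omega_R\subset B_{R'}$.

\medskip
\emph{Step 3.} For these regions, with $G=M\setminus E$ and $B=B_{R'+1}$,
\[
 J_t(E)=(1-a)P(G;M\cap B)+aP(G;B)+\text{constant}.
\]
The right side controls $P(G;B)$ and is lower semicontinuous under $L^1$ convergence. The direct method gives a minimizer.
\end{proof}

Let $E$ be any minimizer of $J_t$. Taylor's regularity theorem \cite{Taylor} (see also \cite[Theorem~1.10 and Corollary~1.4]{DPM}) and elliptic regularity give the following description. After changes on null sets, $E$ is open, $\Sigma=\overline{M\cap\partial E}$ is a smooth embedded minimal surface with $\partial\Sigma=\Sigma\cap S$, and $w(E)$ is an open subset of $S$ with smooth boundary $\partial\Sigma$. The normal $\nu_\Sigma$ pointing out of $E$ satisfies
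\begin{equation}
 \langle\nu_\Sigma,\nu_S\rangle=-\tanh t\quad\text{on }\partial\Sigma.
 \label{eq:young}
\end{equation}
We call $\Sigma$ the \emph{interface} of $E$. It is compact because $E\triangle\Omega_R$ is bounded, and nonempty because $M$ is connected and $q\geq1$. Being minimal, it has no closed component. It is the frontier of $E\cup w(E)$ in $\overline M$. Hence $\Sigma\in\mathcal A_S$, and
\begin{equation}
 |\Sigma|\geq A_S.
 \label{eq:area-lower}
\end{equation}

\section{Proof of the inequality}
\label{sec:inequality}

We continue to assume $A_S>0$, and we fix the radius $R$ in the definition of $W$. The map $t\mapsto\sigma=t-\coth t$ is an increasing diffeomorphism from $(0,\infty)$ onto $\mathbb R$. Regard $\lambda=\coth t$ as a function of $\sigma$. Since $d\sigma/dt=\coth^2t$,
\begin{equation}
 \lambda'(\sigma)=-\frac1{\cosh^2t},\qquad
 \lambda''(\sigma)=\frac{2\tanh^3t}{\cosh^2t}.
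 \label{eq:lambda}
\end{equation}
Taking extrema over inner end regions, define
\[
 \Psi(\sigma)=\max_E\bigl(W(E)-\lambda(\sigma)P_M(E)\bigr)=-\coth t\,\min_EJ_t(E).
\]
As a function of $\lambda\in(1,\infty)$, this is a finite-valued supremum of affine functions. Hence $\Psi$ is continuous.

\begin{proposition}
\label{prop:growth}
One has $\limsup_{\sigma\to\infty}\Psi(\sigma)/\sigma\leq\pi m^2$.
\end{proposition}

\begin{proof}
For $\xi\in\mathbb R^2$, let
\[
 \Theta_t(\xi)=\bigl(\tanh t\,\sqrt{1+|\xi|^2}-1\bigr)_+.
\]
This function is even and convex, and
\begin{equation}
 |\Theta_t(\xi)-\Theta_t(\xi')|\leq(|\xi|+|\xi'|)\,|\xi-\xi'|.
 \label{eq:Theta-Lipschitz}
\end{equation}
For any inner end region $E$, \eqref{eq:splitting} and \eqref{eq:calibration} give
\begin{equation}
 -J_t(E)-P_M(\Omega_R)
 \leq\int_{w(E\cap M_R)}\bigl(\tanh t+\langle\nu_S,e_3\rangle\bigr)\,dA
 \leq\int_{\mathbb R^2}\Theta_t(D\psi)\,dy.
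 \label{eq:energy-bound}
\end{equation}

To estimate the last integral, fix a large $\rho$ and move the part of $f=\Delta\psi$ in $\{|z|<\rho\}$ to the origin. That is, set
\[
 \beta=\frac1{2\pi}\Bigl(\int_{|z|<\rho}f\Bigr)\delta_0+\frac1{2\pi}f\chi_{\{|z|\geq\rho\}}\,dz,
 \qquad
 Z(y)=\int_{\mathbb R^2}\frac{y-z}{|y-z|^2}\,d\beta(z).
\]
By Lemma~\ref{lem:potential}, the total variation $\mu=|\beta|(\mathbb R^2)$ tends to $m>0$ as $\rho\to\infty$, and $D\psi-Z=O(|y|^{-2})$ for $|y|\geq2\rho$. In that range, \eqref{eq:Theta-Lipschitz} bounds $\Theta_t(D\psi)-\Theta_t(Z)$ by $O(|y|^{-2-\tau}+|y|^{-4})$. For $|y|\leq2\rho$, the function $\Theta_t(D\psi)$ is bounded. Both bounds are uniform in $t$, so
\[
 \int_{\mathbb R^2}\Theta_t(D\psi)\,dy\leq\int_{\mathbb R^2}\Theta_t(Z)\,dy+C_\rho
\]
with $C_\rho$ independent of $t$. Now apply Jensen's inequality to the probability measure $|\beta|/\mu$:
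\begin{align*}
 \int_{\mathbb R^2}\Theta_t(Z)\,dy
 &\leq\frac1\mu\int_{\mathbb R^2}\int_{\mathbb R^2}
 \Theta_t\Bigl(\mu\frac{y-z}{|y-z|^2}\Bigr)\,dy\,d|\beta|(z)\\
 &=2\pi\int_0^{\mu\sinh t}\bigl(\tanh t\,\sqrt{r^2+\mu^2}-r\bigr)\,dr
 =\pi\mu^2\,t\tanh t.
\end{align*}
The last integral is computed by substituting $r=\mu\sinh s$. With \eqref{eq:energy-bound}, we obtain
\[
 \Psi(\sigma)\leq\pi\mu^2t+\bigl(C_\rho+P_M(\Omega_R)\bigr)\coth t.
\]
Divide by $\sigma$, let $t\to\infty$, and then let $\rho\to\infty$.
\end{proof}

\begin{proposition}
\label{prop:convexity}
The function $\Psi$ is convex. If $\Sigma$ is the interface of a minimizer of $J_t$, then $|\Sigma|/\cosh^2t$ is a subgradient of $\Psi$ at $\sigma=t-\coth t$. If $\Psi$ is affine, then every component of $\Sigma$ is a flat round disk, and $H_S=0$ on $\partial\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $E$ be the minimizer. Denote the components of $\Sigma$ by $\Sigma^i$, and put $r_i=|\partial\Sigma^i|/2\pi$. Let $Q_i$ be the value of the second variation form \eqref{eq:second-variation} on the function equal to $1$ on $\Sigma^i$ and $0$ elsewhere. The Gauss curvature of $\Sigma$ is $-|h_\Sigma|^2/2$, so minimality of $E$ and Gauss--Bonnet give
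\begin{equation}
 0\leq Q_i=2\pi\chi(\Sigma^i)-\frac12\int_{\Sigma^i}|h_\Sigma|^2-\cosh t\int_{\partial\Sigma^i}H_S\leq2\pi.
 \label{eq:Gauss-Bonnet}
\end{equation}
It follows that $\Sigma^i$ is either a topological disk or contained in a plane. Carleman's theorem \cite{Carleman} states that a minimal disk of area $A$ and boundary length $L$ satisfies $4\pi A\leq L^2$. The same holds for planar domains. In both cases,
\begin{equation}
 |\Sigma^i|\leq\pi r_i^2.
 \label{eq:isoperimetric}
\end{equation}

\medskip
\emph{Step 2.} Let $E^s$ be the variation of $E$ from Lemma~\ref{lem:variation} whose normal speed on $\Sigma^i$ is the constant $\varphi=r_i\tanh^2t/\cosh t$. The smooth function
\[
 g(s)=W(E^s)-\lambda(\sigma+s)P_M(E^s)
\]
satisfies $g(s)\leq\Psi(\sigma+s)$, with equality at $s=0$. Since $E$ is critical for $J_t$, \eqref{eq:lambda} gives
\[
 g'(0)=-\lambda'(\sigma)|\Sigma|=\frac{|\Sigma|}{\cosh^2t}.
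\]
By Lemma~\ref{lem:variation} and \eqref{eq:lambda},
\begin{align}
 g''(0)&=-\lambda''(\sigma)|\Sigma|-2\lambda'(\sigma)\sinh t\int_{\partial\Sigma}\varphi-\lambda(\sigma)Q(\varphi)\notag\\
 &=\frac{\tanh^3t}{\cosh^2t}\sum_i\Bigl(2\bigl(\pi r_i^2-|\Sigma^i|\bigr)+r_i^2(2\pi-Q_i)\Bigr).
 \label{eq:support}
\end{align}
Thus $g''(0)\geq0$ by \eqref{eq:Gauss-Bonnet} and \eqref{eq:isoperimetric}.

\medskip
\emph{Step 3.} If $\Psi$ were not convex, then for some affine function $\ell$ and some $\varepsilon>0$, the continuous function $\Psi(\sigma)-\ell(\sigma)+\varepsilon\sigma^2$ would have a local maximum. At that point Step~2 would produce a function $g$ with $g''(0)\leq-2\varepsilon$, a contradiction. So $\Psi$ is convex. Since $g$ touches it from below, $g'(0)$ is a subgradient.

If $\Psi$ is affine, then $g''(0)\leq0$, so all terms in \eqref{eq:support} vanish. From $Q_i=2\pi$ we get $h_\Sigma=0$ on $\Sigma^i$ and $H_S=0$ on $\partial\Sigma^i$. Equality in the planar isoperimetric inequality \eqref{eq:isoperimetric} makes $\Sigma^i$ a round disk.
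\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:positive-mass} settles the case $A_S=0$, including equality. Let $A_S>0$. For each $t>0$, choose a minimizer $E_t$ of $J_t$, with interface $\Sigma_t$. A subgradient of a convex function cannot exceed its slope at $+\infty$. Hence \eqref{eq:area-lower} and Propositions~\ref{prop:growth} and~\ref{prop:convexity} give
\begin{equation}
 \frac{A_S}{\cosh^2t}\leq\frac{|\Sigma_t|}{\cosh^2t}\leq\pi m^2.
 \label{eq:slopes}
\end{equation}
Since $m>0$, we obtain \eqref{eq:main-inequality} as $t\downarrow0$. Theorem~\ref{thm:rigidity} below treats the equality case.
\end{proof}

\section{Rigidity and sharpness}
\label{sec:rigidity}

We keep the minimizers $E_t$ and write $w_t=w(E_t)$.

\begin{lemma}
\label{lem:nested}
If $0<s<t$, then $\overline{w_s}\subset w_t$.
\end{lemma}

\begin{proof}
By \eqref{eq:submodular},
\[
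 J_s(E_s\cap E_t)+J_t(E_s\cup E_t)\leq J_s(E_s)+J_t(E_t)-(\tanh t-\tanh s)|w_s\setminus w_t|.
\]
Minimality forces $|w_s\setminus w_t|=0$, so $w_s\subset w_t$, both sets being smooth domains. It also shows that $E_s\cap E_t$ minimizes $J_s$. The wetted set of this minimizer is $w_s$.

Suppose that $p\in\partial w_s\cap\partial w_t$. By \eqref{eq:young}, the set $E_s\cap E_t$ has volume density $\arccos(\tanh s)/2\pi$ at $p$. The larger set $E_t$ has the smaller density $\arccos(\tanh t)/2\pi$. This is impossible.
\end{proof}

\begin{theorem}
\label{thm:rigidity}
Suppose that $A_S=\pi m^2>0$. After a translation, $D=\{(y,0):|y|\leq m\}$ is a free-boundary minimal separator that is outermost toward $\mathcal E_+$, and the component of $S\setminus\partial D$ containing $\mathcal E_+$ has closure $\mathrm{Cat}_m^+$.
\end{theorem}

\begin{proof}
The subgradient $|\Sigma_t|/\cosh^2t$ is nondecreasing in $t$. By \eqref{eq:slopes}, it is therefore identically $\pi m^2$, and $\Psi$ is affine. By Proposition~\ref{prop:convexity}, each $\Sigma_t$ consists of flat round disks, and $H_S$ vanishes on their boundaries. We call these boundaries \emph{contact circles}. Moreover,
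\[
 W(E_t)=\Psi(t-\coth t)+\pi m^2\cosh^2t\,\coth t
\]
is continuous in $t$.

\medskip
\emph{Step 1.} We find an open part of $S$ that is minimal. Define $u:S\to[0,\infty]$ by
\[
 u(p)=\inf\{t>0:p\in w_t\}.
\]
By Lemma~\ref{lem:nested}, the sets $\{u<c\}=\bigcup_{t<c}w_t$ and $\{u>c\}=\bigcup_{t>c}(S\setminus\overline{w_t})$ are open, so $u$ is continuous. The lemma also gives $u=t$ on $\partial w_t$. Hence the open set $S^*=\{0<u<\infty\}$ contains all contact circles.

The contact circles are dense in $S^*$. Indeed, let $U\subset S^*$ be nonempty, open, and connected. If $u\equiv c$ on $U$, then $|U|\leq W(E_{c+\varepsilon})-W(E_{c-\varepsilon})$ for all small $\varepsilon>0$, contrary to continuity. So $u$ takes values on both sides of some $c$, and $U$ meets $\partial w_c$. We conclude that $H_S=0$ on $S^*$.

\medskip
\emph{Step 2.} We show that a component $S_0$ of $S^*$ is an open half-catenoid. Let $C\subset S_0$ be a contact circle. By \eqref{eq:young}, some catenoid has $C$ as a parallel and is tangent to $S$ along $C$. Two minimal surfaces that are tangent along an analytic curve agree near it, by uniqueness in Bj\"orling's problem \cite[Section~3.4]{DHS}. By analyticity, all of $S_0$ lies in this catenoid. In particular, the catenoid does not depend on $C$.

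Let $m_0$ be its waist radius and $d$ the distance to its waist plane. The normal of the catenoid has axial component of size $\tanh(d/m_0)$. Thus \eqref{eq:young} gives $u=d/m_0$ on every contact circle in $S_0$, and by density on all of $S_0$. So $S_0$ is an open subset of the catenoid minus its waist. It is also relatively closed. Indeed, a limit point with $d>0$ lies in $S$ and has $u=d/m_0\in(0,\infty)$, so it belongs to $S^*$ and hence to $S_0$. Therefore $S_0$ is one of the two open halves.

\medskip
\emph{Step 3.} We locate this half-catenoid. Outside a bounded set, $S\setminus S_+$ lies in $w_1$, where $u\leq1$. Since $u\to\infty$ along $S_0$, the far part of $S_0$ lies in $S_+$. As $S_0$ is open in $S$ with compact frontier, it contains a tail of $S_+$. The condition $D\psi\to0$ makes the axis vertical, so $\psi=\pm m_0\log|y|+O(1)$. By \eqref{eq:potential}, the sign is positive and $m_0=m$. After a translation, $\overline{S_0}=\mathrm{Cat}_m^+$ and $u=x_3/m$ on $S_0$.

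The circle $S_0\cap\{x_3=mt\}$ therefore lies in $\partial w_t$ and bounds one of the flat disks of $\Sigma_t$. Taking the union over $t>0$, we see that $M$ contains
\[
 M^+=\{(y,x_3):x_3>0,\ |y|<m\cosh(x_3/m)\}.
\]
By (T), the set $S\cap\operatorname{int}D$ is open and closed in $\operatorname{int}D$. It cannot be all of $\operatorname{int}D$, because $S$ has vertical tangent planes along $\partial D$. Thus $D\cap S=\partial D$, and the intersection is orthogonal. Consequently $M^+$ is a component of $M\setminus D$, and it agrees with $M_R$ outside a bounded set. The set $\overline M\setminus\overline{M^+}$ has frontier $D$ in $\overline M$ and contains tails of the other ends. So $D\in\mathcal A_S$ and $M_+(D)=M^+$. Also $|D|=\pi m^2=A_S$, and $S_0$ is the component of $S\setminus\partial D$ containing $\mathcal E_+$.

\medskip
\emph{Step 4.} It remains to check that $D$ is outermost. Clearly $D\subset\partial M^+$. Let $\Gamma\subset\overline{M^+}$ be a compact connected free-boundary minimal surface. The harmonic function $x_3$ attains its maximum over $\Gamma$ at some $p\in\partial\Gamma\subset\mathrm{Cat}_m^+$. The outward conormal of $\Gamma$ at $p$ is $\nu_S$, so
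\[
 0\leq\langle\nu_S(p),e_3\rangle=-\tanh\bigl(x_3(p)/m\bigr).
\]
Hence $x_3=0$ on $\Gamma$. This means $\Gamma\subset D$ and $\partial\Gamma\subset\partial D$, so $\Gamma=D$.
\end{proof}

The inequality is sharp, as observed in \cite{Li}. Let $S=\mathrm{Cat}_m$, with $M$ the side containing the axis. Then $\psi=m\operatorname{arcosh}(|y|/m)$ has mass $m$. Each vertical line with $|y|<m$ joins the two ends within $M$, so it meets every admissible separator. Projecting to the waist plane gives $A_S\geq\pi m^2$, and the waist disk attains this value.

\appendix

\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Let $E$ minimize $J_t$, with interface $\Sigma$, and let $\varphi\in C^\infty(\Sigma)$. Since $\Sigma$ is transverse to $S$, there is a compactly supported vector field $Y$, tangent to $S$, with $\langle Y,\nu_\Sigma\rangle=\varphi$ on $\Sigma$. Let $E^s$ be the image of $E$ under its flow. We write $h_\Sigma$ for the second fundamental form defined by $\nu_\Sigma$, with the same sign convention as for $h_S$. We write $k$ for the geodesic curvature of $\partial\Sigma$ in $\Sigma$, which is positive for a flat round disk.

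\begin{lemma}
\label{lem:variation}
At $s=0$, one has $\frac{d}{ds}P_M(E^s)=\sinh t\int_{\partial\Sigma}\varphi$ and
\begin{equation}
 \frac{d^2}{ds^2}J_t(E^s)=Q(\varphi):=\int_\Sigma\bigl(|\nabla\varphi|^2-|h_\Sigma|^2\varphi^2\bigr)
 +\int_{\partial\Sigma}(k-\cosh t\,H_S)\varphi^2.
 \label{eq:second-variation}
\end{equation}
\end{lemma}

\begin{proof}
Along $\partial\Sigma$, let $e$ be a unit tangent, and let $\eta$ and $\bar\eta$ be the outward conormals of $\Sigma$ and $w(E)$. By \eqref{eq:young},
\begin{equation}
 \cosh t\,\nu_S=\eta-\sinh t\,\nu_\Sigma.
 \label{eq:frame}
\end{equation}
Pairing with $Y$ gives $\langle Y,\eta\rangle=\sinh t\,\varphi$. As $\Sigma$ is minimal, the first identity follows from the first variation of area.

The second variation formula for capillary surfaces \cite{RosSouam} (see also \cite[Appendix~C]{EK}) states that
\[
 \frac{d^2}{ds^2}J_t(E^s)=\int_\Sigma\bigl(|\nabla\varphi|^2-|h_\Sigma|^2\varphi^2\bigr)
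 -\int_{\partial\Sigma}\bigl(\cosh t\,h_S(\bar\eta,\bar\eta)+\sinh t\,h_\Sigma(\eta,\eta)\bigr)\varphi^2.
\]
Differentiating \eqref{eq:frame} along $e$ and using minimality gives $\cosh t\,h_S(e,e)=k+\sinh t\,h_\Sigma(\eta,\eta)$. The coefficient in the last integral is therefore $\cosh t\,H_S-k$.
\end{proof}

\end{document}
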